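\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}[observation]{Definition}
\newtheorem{procedure}{Procedure}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Reconstruction of Caterpillars and Weighted Trees]{Reconstruction of Caterpillars from Two-Edge Deletions and Isomorphism of Weighted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loebl and Sereni proved that a caterpillar can be reconstructed from its $U$-polynomial, which settles Stanley's isomorphism conjecture for caterpillars. We give a short, elementary proof. It uses only the terms of degree at most three, and recovers a caterpillar of order~$n$ in $O(n^2)$ arithmetic operations. We also give a short proof of their theorem that the $W$-polynomial distinguishes the weighted trees of a good family.
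\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $T$ be a tree with $n$ vertices. For positive integers $a_1,\dotsc,a_k$ with sum~$n$, let $\theta(a_1,\dotsc,a_k)$ be the number of ordered partitions of~$T$ into subtrees of orders $a_1,\dotsc,a_k$. Each such partition arises by deleting $k-1$ edges. For example, $\theta(1,n-1)$ counts the leaves when $n\ge3$. It is an open problem whether these numbers determine~$T$; we recall in Section~\ref{sec:mot} how this problem arises from two graph polynomials. We are mainly concerned with \emph{caterpillars}, the trees in which the vertices other than leaves, if any, form a path. We show that for them the numbers with $k\le3$ are already enough.

\subsection{State of the Art.}
Martin, Morin and Wagner~\cite{MMW} solved the problem for spiders and for some caterpillars. Aliste-Prieto and Zamora~\cite{AZ} solved it for caterpillars in which every non-leaf vertex is adjacent to a leaf, using the classification of equal ribbon Schur functions by Billera, Thomas and van Willigenburg~\cite{BTW}. Loebl and Sereni~\cite{LS} then treated all caterpillars, and theirs is the only proof of the general case that we know. It isolates the partitions confined to one end of the tree by inclusion--exclusion over configurations of subtrees. It then extends the two ends step by step, through an induction on the order of the tree and a long case analysis.

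For general trees, no bounded value of~$k$ suffices, as shown by Aliste-Prieto, de Mier and Zamora~\cite{AMZ}. Orellana and Scott~\cite{OS} reconstructed trees with a single centroid from deletions of at most two edges, but their data also record which edges produce each partition. Heil and Ji~\cite{HJ} checked by computer that the full data distinguish trees with at most $29$ vertices. An account of more recent progress is given by Orellana and Tomba~\cite{OT}.

\subsection{Main Contribution.}
We reprove both main theorems of~\cite{LS}, without relying on any earlier result. For caterpillars, the induction on the order, the inclusion--exclusion and the comparison of candidate ends all disappear. Two counting identities and a short argument about walks on the integers give the square of a polynomial that encodes the asymmetry of the caterpillar. Its two square roots correspond to the two directions in which the caterpillar can be read.

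Several ingredients have precedents. Encoding a caterpillar by a composition, and counting the leaves at one end through partitions with a singleton part, both occur in~\cite{AZ}; the second also occurs in~\cite{LS}. Polynomial encodings and differences between prefix and suffix weights are familiar tools for reconstructing strings up to reversal; see~\cite{ADMOP,YE}. For weighted trees we keep the plan of~\cite{LS}, an induction on the weight of shapes, and Observations~\ref{obs:nested} and~\ref{obs:assemble} are versions of observations made there. What changes is the inductive step, for which we differentiate the polynomial, a device used in~\cite{Sta,WYZ}.

\section{Motivation}\label{sec:mot}

\subsection{The Noble and Welsh Conjecture.}
A \emph{weighted tree} is a tree~$T$ whose vertices carry positive integer weights~$w(v)$. The weight~$w(C)$ of a subgraph~$C$ is the sum of the weights of its vertices. For such a tree, the \emph{$W$-polynomial} of Noble and Welsh~\cite{NW} is
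\[
W_T=\sum_{A\subseteq E(T)}\ \prod_{C}x_{w(C)},
\]
where $C$ ranges over the components of~$T-A$. When all weights equal~$1$, it is called the \emph{$U$-polynomial} and written~$U_T$. The number $\theta(a_1,\dotsc,a_k)$ is the coefficient of $x_{a_1}\dotsm x_{a_k}$ in~$U_T$, multiplied by the factorials of the exponents in this monomial. So the problem of Section~\ref{sec:intro} asks whether $U_T$ determines~$T$.

\subsection{Stanley's Isomorphism Conjecture.}
The \emph{chromatic symmetric function} of~$T$ is $X_T=\sum_{c}\prod_{v}y_{c(v)}$, where $c$ ranges over the proper colourings of~$T$ by positive integers. Stanley~\cite{Sta} introduced it and asked whether it distinguishes trees. His expansion in the power sums~$p_i$ reads $X_T=(-1)^nU_T(-p_1,-p_2,\dotsc)$. As the power sums are algebraically independent, $X_T$ and~$U_T$ carry the same information.

\subsection{Main Results.}
A \emph{branch} of a weighted tree~$T$ is a component of~$T-e$ for some edge~$e$, rooted at its end of~$e$. A branch is \emph{light} if its weight is at most~$w(T)/2$. It is a \emph{shape} if both components of~$T-e$ have at least two vertices. Isomorphisms are required to preserve weights, and an \emph{r-isomorphism} also preserves roots.

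\begin{definition}[Loebl and Sereni]\label{def:good}
A family of weighted trees is \emph{good} if the following hold.
\begin{enumerate}[label=(\arabic*)]
\item In each member, a vertex adjacent to a leaf has at most one non-leaf neighbour.
\item In each member, the leaves and their neighbours have weight~$1$.
\item Whenever a light shape of a member and a shape of a member (possibly the same one) have the same multiset of vertex weights, the two shapes are r-isomorphic.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:good}
Two members of a good family with the same $W$-polynomial are isomorphic.
\end{theorem}

Our proof uses only condition~(3) and the fact that leaves have weight~$1$.

\begin{theorem}\label{thm:cat}
Every caterpillar~$T$ can be reconstructed from~$U_T$. The terms of degree at most three suffice, and the reconstruction takes $O(n^2)$ arithmetic operations, where $n$ is the order of~$T$.
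\end{theorem}

The degree cannot be lowered. The caterpillars obtained by attaching $1,0,3$ leaves and $1,1,2$ leaves, in this order, to a path on three vertices both have $x_7+4x_1x_6+x_2x_5+x_3x_4$ as their terms of degree at most two. We also recall that $X_T$ determines whether a tree~$T$ is a caterpillar~\cite[Section~4]{MMW}. Hence the full $U$-polynomial separates a caterpillar from every other tree.

\section{The Structure of the Proofs}\label{sec:structure}
The two proofs are independent. In this section we prove Theorem~\ref{thm:good}, and then state the procedure on which Theorem~\ref{thm:cat} rests. We begin with three observations about a weighted tree~$T$ of total weight~$N$.

\begin{observation}\label{obs:nested}
Two light branches of~$T$ are nested or disjoint.
\end{observation}
\begin{proof}
This is clear if they come from the same edge. Otherwise, deleting their two edges leaves components $X,Y,Z$, with $Y$ in the middle. One branch is $X$ or~$Y\cup Z$, and the other is $Z$ or~$X\cup Y$. Only the pair $Y\cup Z$, $X\cup Y$ is neither nested nor disjoint, and its weights add up to more than~$N$.
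\end{proof}

For $0\le j\le N/2$, let $F_j(T)$ be the rooted weighted forest formed by the branches that are maximal among those of weight at most~$j$. The branches of weight at most~$j$ are then exactly the subtrees of~$F_j(T)$ consisting of a vertex and all its descendants.

\begin{observation}\label{obs:deriv}
For $0<j<N$,
\begin{equation}\label{eq:deriv}
\frac{\partial W_T}{\partial x_{N-j}}=\sum_{\mathcal B}\ \prod_{B\in\mathcal B}W_B,
\end{equation}
where $\mathcal B$ ranges over the sets of pairwise disjoint branches with total weight~$j$.
\end{observation}
\begin{proof}
Differentiation selects one part~$C$ of weight~$N-j$ in a partition of~$T$ into subtrees. The other parts form an arbitrary partition of each component of~$T-C$, and these components are disjoint branches with total weight~$j$.

Conversely, take such a set~$\mathcal B$. Exactly one edge leaves each member. It cannot enter another member, since these two would then cover~$T$. So the remaining vertices form a subtree~$C$, and $\mathcal B$ is the set of components of~$T-C$.
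\end{proof}

\begin{observation}\label{obs:assemble}
The number~$N$ and the forest~$F_{\lfloor N/2\rfloor}(T)$ determine~$T$.
\end{observation}
\begin{proof}
If the forest has weight~$N$, then the edge leaving one of its trees enters another, so $T$ consists of these two trees with their roots joined. Otherwise, as in the previous proof, the remaining vertices form a subtree adjacent to every root. This subtree has no edge, since every edge has a light side. So it is a single vertex, which carries the missing weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Let $T$ and~$T'$ be members of a good family with $W_T=W_{T'}$. They have the same weight~$N$. The case $N\le2$ is trivial, so let $N\ge3$. As leaves have weight~$1$, every light branch is a single vertex or a shape. By condition~(3), light branches of~$T$ and~$T'$ with the same multiset of weights are therefore r-isomorphic.

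By Observation~\ref{obs:assemble}, it suffices to show that $F_j(T)$ and~$F_j(T')$ are r-isomorphic for all $j\le N/2$. We use induction on~$j$, both forests being empty for $j=0$. Let $j\ge1$. In~\eqref{eq:deriv}, a set~$\mathcal B$ with at least two members contains only branches of weight less than~$j$. The total contribution of these sets depends only on~$F_{j-1}$, so it is the same for $T$ and~$T'$. Subtracting it gives
\begin{equation}\label{eq:branches}
\sum_{B}W_B=\sum_{B'}W_{B'},
\end{equation}
where $B$ and~$B'$ range over the branches of weight~$j$ of $T$ and~$T'$, respectively.

Cancel r-isomorphic pairs of branches from the two sides of~\eqref{eq:branches}. Suppose that some branch remains, and choose a remaining branch~$B$ with the most vertices. The monomial $\prod_{v\in V(B)}x_{w(v)}$ occurs in~$W_B$. All coefficients are non-negative, so it also occurs in~$W_{B'}$ for some remaining branch~$B'$ on the other side. Since $B'$ has no more vertices than~$B$, the monomial comes from the partition of~$B'$ into single vertices. Thus $B$ and~$B'$ have the same multiset of weights and are r-isomorphic, a contradiction.

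Hence $T$ and~$T'$ have the same branches of weight~$j$, with multiplicities. The forest~$F_j$ is obtained from~$F_{j-1}$ by inserting these branches and discarding the trees that hang from their roots. This completes the induction.
\end{proof}

We turn to the tool needed for caterpillars. A \emph{walk} is a function $D\colon\mathbf Z\to\mathbf Z$ that vanishes outside $\{1,\dotsc,n\}$ and whose \emph{steps} $d(a)\coloneqq D(a)-D(a-1)$ belong to $\{-1,0,1\}$. We associate with it the numbers
\begin{equation}\label{eq:M}
M(a)\coloneqq D(a)^2-D(a-1)D(a+1)=\bigl(d(a)-d(a+1)\bigr)D(a)+d(a)d(a+1).
\end{equation}

\begin{procedure}\label{proc}\mbox{}\\
\textsc{input:} The numbers $\abs{d(a)}$ and~$M(a)$ of a walk~$D$, for all~$a$.\\
\textsc{output:} The numbers $\abs{D(a)}$, for all~$a$.
\end{procedure}

We design this procedure in Section~\ref{sec:proc}, after showing how to use it.

\section{Caterpillars}\label{sec:cat}
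Let $T$ be a caterpillar with $n\ge3$ vertices, all of weight~$1$. Its \emph{spine} is the path $v_1\dotso v_k$ of non-leaf vertices, drawn from left to right. Deleting $v_iv_{i+1}$ produces a \emph{left} shape, containing~$v_1$, and a \emph{right} shape, containing~$v_k$. There are no other shapes. If $n_i$ is the order of this left shape, then $2\le n_1<\dotsb<n_{k-1}\le n-2$. These numbers determine~$T$: with $n_0=0$ and $n_k=n$, the vertex~$v_i$ is adjacent to $n_i-n_{i-1}-1$ leaves.

For $a\in\mathbf Z$, let $f(a)$ and~$g(a)$ be the numbers of left and of right shapes of order~$a$. Both belong to~$\{0,1\}$, both vanish unless $2\le a\le n-2$, and $g(a)=f(n-a)$. Our task is to find~$f$, up to exchanging it with~$g$. Put
\[
s\coloneqq f+g,\qquad d\coloneqq f-g,\qquad D(a)\coloneqq\sum_{i\le a}d(i).
\]
From the definitions,
\begin{equation}\label{eq:sym}
d(n-a)=-d(a)\qquad\text{and}\qquad D(n-a)=D(a-1).
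\end{equation}
So $D$ is a walk, and both $D(a)$ and~$M(a)$ vanish unless $2\le a\le n-3$.

In a partition of~$T$ into three subtrees, exactly one part is adjacent to both others. We call it the \emph{middle} part.

\begin{observation}\label{obs:middle}
Let $a,b\ge2$ with $a+b<n$. The number of ordered partitions $(A,B,C)$ of~$T$ into subtrees, with $\abs A=a$, $\abs B=b$ and middle part~$C$, is
\[
\varphi(a,b)\coloneqq f(a)g(b)+g(a)f(b)=\tfrac12\bigl(s(a)s(b)-d(a)d(b)\bigr).
\]
\end{observation}
\begin{proof}
The parts $A$ and~$B$ are disjoint shapes, so one is a left shape and the other a right shape. Conversely, a left and a right shape of total order less than~$n$ leave a subtree between them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
The only linear term of~$U_T$ is~$x_n$, which gives~$n$. The case $n\le2$ is trivial, so let $n\ge3$. For $2\le a\le n-2$ we have $s(a)=\theta(a,n-a)$. Thus $s$ is known. So is~$\abs d$, because $\abs{d(a)}=1$ exactly when $s(a)=1$. It remains to find the signs of~$d$.

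\medskip
\textbf{Step 1. Three parts, one of them a single vertex.}
Let $\lambda(m)$ be the number of pairs consisting of a shape of order~$m$ and a leaf of~$T$ in that shape. A left shape of order~$m$ contains $\sum_{i\le m}f(i)$ vertices of the spine, and a right one contains $\sum_{i\le m}g(i)$. Their other vertices are leaves. Hence
\[
2\lambda(m)=2f(m)\Bigl(m-\sum_{i\le m}f(i)\Bigr)+2g(m)\Bigl(m-\sum_{i\le m}g(i)\Bigr)=\kappa(m)-d(m)D(m),
\]
where $\kappa(m)\coloneqq s(m)\bigl(2m-\sum_{i\le m}s(i)\bigr)$ is known.

Let $2\le a\le n-3$ and $b=n-1-a$. In a partition counted by $\theta(a,b,1)$, the single vertex is either the middle part or a leaf. In the latter case it has been removed from a shape of order $a+1$ to give the first part, or from a shape of order~$b+1$ to give the second. Therefore
\[
\theta(a,b,1)=\varphi(a,b)+\lambda(a+1)+\lambda(b+1).
\]
By~\eqref{eq:sym} we have $d(b)=-d(a+1)$, $d(b+1)=-d(a)$ and $D(b+1)=D(a-1)$. Substituting, and then using~\eqref{eq:M}, we obtain
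\begin{align*}
2\theta(a,b,1)-s(a)s(b)-\kappa(a+1)-\kappa(b+1)
&=d(a)d(a+1)-d(a+1)D(a+1)+d(a)D(a-1)\\
&=M(a)-d(a)^2-d(a+1)^2.
\end{align*}
So $M$ is known, and Procedure~\ref{proc} gives~$\abs D$.

\medskip
\textbf{Step 2. Three parts, none of them a single vertex.}
If $a,b,c\ge2$ and $a+b+c=n$, then sorting partitions by their middle part gives
\[
\theta(a,b,c)=\varphi(a,b)+\varphi(b,c)+\varphi(c,a).
\]
Thus $d(a)d(b)+d(c)\bigl(d(a)+d(b)\bigr)$ is known. Fix $m$ with $4\le m\le n-2$, and sum this over $2\le a\le m-2$, with $b=m-a$ and $c=n-m$. Since $d(c)=-d(m)$, we learn
\[
Q(m)-2d(m)D(m-2),\qquad\text{where}\quad Q(m)\coloneqq\sum_{a=2}^{m-2}d(a)d(m-a).
\]
The subtracted term is known from Step~1, because
\begin{align*}
2d(m)D(m-2)&=2D(m)D(m-2)-2D(m-1)D(m-2)\\
&=2\bigl(D(m-1)^2-M(m-1)\bigr)-\bigl(D(m-1)^2+D(m-2)^2-d(m-1)^2\bigr).
\end{align*}
So we know~$Q(m)$, which is the coefficient of~$z^m$ in $\bigl(\sum_a d(a)z^a\bigr)^2$.

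\medskip
\textbf{Step 3. Taking the square root.}
If $d$ is identically zero, then $f=s/2$. Otherwise, let $p$ be the least integer with $\abs{d(p)}=1$, so that $2\le p<n/2$. Reversing the spine changes $d$ into~$-d$, so we may assume that $d(p)=1$. For $p<j<n/2$ we have $4\le p+j\le 2j-1\le n-2$, and
\[
Q(p+j)=2d(j)+\sum_{p<a<j}d(a)d(p+j-a).
\]
This gives the values $d(j)$ with $j<n/2$ one after another, and~\eqref{eq:sym} gives the rest. Finally $f=(s+d)/2$, and $T$ is reconstructed.

We have used~$\theta$ with at most three arguments. Each step computes $O(n)$ numbers, with $O(n)$ operations for each, and we shall see that the same holds for Procedure~\ref{proc}.
\end{proof}

\section{Designing Procedure~\ref{proc}}\label{sec:proc}
We work from left to right, starting from $D(-1)=D(0)=0$. Suppose that $\abs{D(a-1)}$ and $\abs{D(a)}$ are known. If $D(a-1)\neq0$, then~\eqref{eq:M} gives
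\[
\abs{D(a+1)}=\frac{\abs{D(a)^2-M(a)}}{\abs{D(a-1)}}.
\]
If $D(a-1)=0$, then $D(a+1)=d(a)+d(a+1)$. Its absolute value is $\abs{d(a)}+\abs{d(a+1)}$ when one of these steps is zero. Otherwise it is $0$ or~$2$, and we decide between them by looking ahead.

\begin{observation}\label{obs:ahead}
Suppose that $D(a-1)=0$ and $\abs{d(a)}=\abs{d(a+1)}=1$. Then $\abs{D(a+1)}=2$ if and only if
\[
M(b)>\bigl(1+\abs{d(b+1)}\bigr)(b-a)\qquad\text{for some $b>a$.}
\]
\end{observation}
\begin{proof}
For a given~$b$, write $q=\abs{d(b+1)}$. If $D(a+1)=0$, then $\abs{D(b)}\le b-a-1$ for every $b>a$, so~\eqref{eq:M} yields
\[
M(b)\le(1+q)(b-a-1)+q=(1+q)(b-a)-1.
\]
Now let $\abs{D(a+1)}=2$. Replacing $D$ by~$-D$ changes neither $\abs d$ nor~$M$, so assume that $d(a)=d(a+1)=1$. Let $b>a$ be the least integer with $d(b+1)\neq1$; it exists because $D$ has finite support. Then $d(b)=1$, $d(b+1)=-q$ and $D(b)=b-a+1$, so~\eqref{eq:M} yields
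\[
M(b)=(1+q)(b-a+1)-q=(1+q)(b-a)+1.\qedhere
\]
\end{proof}

The test involves only the input, and only values $b\le n$, since $M$ vanishes beyond~$n$. Each value $\abs{D(a+1)}$ is therefore found in $O(n)$ operations. This completes Procedure~\ref{proc}, and with it the proof of Theorem~\ref{thm:cat}.

\begin{thebibliography}{99}

\bibitem{ADMOP}
J.~Acharya, H.~Das, O.~Milenkovic, A.~Orlitsky and S.~Pan,
\emph{String reconstruction from substring compositions},
SIAM J. Discrete Math. \textbf{29} (2015), 1340--1371.

\bibitem{AMZ}
J.~Aliste-Prieto, A.~de Mier and J.~Zamora,
\emph{On trees with the same restricted $U$-polynomial and the Prouhet--Tarry--Escott problem},
Discrete Math. \textbf{340} (2017), 1435--1441.

\bibitem{AZ}
J.~Aliste-Prieto and J.~Zamora,
\emph{Proper caterpillars are distinguished by their chromatic symmetric function},
Discrete Math. \textbf{315--316} (2014), 158--164.

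\bibitem{BTW}
L.~J.~Billera, H.~Thomas and S.~van Willigenburg,
\emph{Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions},
Adv. Math. \textbf{204} (2006), 204--240.

\bibitem{HJ}
S.~Heil and C.~Ji,
\emph{On an algorithm for comparing the chromatic symmetric functions of trees},
Australas. J. Combin. \textbf{75} (2019), 210--222.

\bibitem{LS}
M.~Loebl and J.-S.~Sereni,
\emph{Isomorphism of weighted trees and Stanley's isomorphism conjecture for caterpillars},
Ann. Inst. Henri Poincar\'e D \textbf{6} (2019), 357--384; arXiv:1405.4132.

\bibitem{MMW}
J.~L.~Martin, M.~Morin and J.~D.~Wagner,
\emph{On distinguishing trees by their chromatic symmetric functions},
J. Combin. Theory Ser. A \textbf{115} (2008), 237--253.

\bibitem{NW}
S.~D.~Noble and D.~J.~A.~Welsh,
\emph{A weighted graph polynomial from chromatic invariants of knots},
Ann. Inst. Fourier \textbf{49} (1999), 1057--1087.

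\bibitem{OS}
R.~Orellana and G.~Scott,
\emph{Graphs with equal chromatic symmetric functions},
Discrete Math. \textbf{320} (2014), 1--14.

\bibitem{OT}
R.~Orellana and M.~Tomba,
\emph{Proper implies improper for the chromatic symmetric function},
arXiv:2611.18940 (2026).

\bibitem{Sta}
R.~P.~Stanley,
\emph{A symmetric function generalization of the chromatic polynomial of a graph},
Adv. Math. \textbf{111} (1995), 166--194.

\bibitem{WYZ}
Y.~Wang, X.~Yu and X.-D.~Zhang,
\emph{A class of trees determined by their chromatic symmetric functions},
arXiv:2308.03980 (2023).

\bibitem{YE}
Z.~Ye and O.~Elishco,
\emph{Reconstruction of a single string from a part of its composition multiset},
arXiv:2208.14963 (2022).

\end{thebibliography}

\end{document}
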